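\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\Tw}{{\bf Tw}}
\newcommand{\Rep}{{\cal R}{\it ep}}
\newcommand{\B}{{\cal B}}
\newcommand{\g}{{\mathfrak g}}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{exam}[subsection]{Example}

\begin{document}
\title{Twisted isomorphisms of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We classify monoidal equivalences between the categories of unitary representations of second countable locally compact groups, and with them twisted isomorphisms of group von Neumann algebras. All of them come from invariant alternating bicharacters on the duals of closed abelian normal subgroups. When these subgroups are uniquely divisible by 6, the group of twisted automorphisms is the semi-direct product of the outer automorphism group and an abelian group of anti-symmetric twists.
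\end{abstract}

\section{Introduction}
By Tatsuuma duality \cite{ta}, a locally compact group is determined by the tensor category of its unitary representations together with the forgetful functor. The tensor category alone does not suffice. For finite groups the ambiguity was described by Davydov \cite{da1}, Etingof and Gelaki \cite{eg}, and Izumi and Kosaki \cite{ik}. Neshveyev and Tuset \cite{nt} extended the description to compact groups (they also mention unpublished work of M\"uger). The group of monoidal auto-equivalences, or {\em twisted automorphisms}, was computed by Davydov \cite{da3} for finite groups of order coprime to 6, and in \cite{nt} for compact connected groups. Invariant twists were studied further in \cite{gk} for finite groups and in \cite{eg2} for affine algebraic groups.

Here we treat locally compact groups, with no assumption of compactness, connectedness, amenability or type I. Denote by $\B(G)$ the set of pairs $(A,b)$, where $A$ is a closed abelian normal subgroup of $G$ and $b$ is a non-degenerate alternating $G$-invariant bicharacter on the dual group $\hat A$. To such a pair we attach a locally compact group $G_b$, which is another extension of $G/A$ by $A$. Theorem \ref{main} says that monoidal equivalences $\Rep(G)\to\Rep(H)$ are classified by a pair $(A,b)\in\B(G)$ and an isomorphism $H\to G_b$ taken up to conjugation.

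The answer has the same shape as for finite groups, and we borrow from \cite{eg} the idea of reading $(A,b)$ off the transported symmetry. The earlier proofs, however, depend on finite-dimensional representations, which are not available to us. We replace them by a direct argument with the regular representation.

Call $G$ {\em $n$-regular} if the $n$-th power map is bijective on $A$ for every $(A,b)\in\B(G)$. A $2$-regular group is determined by its tensor category. For a $6$-regular group the set $\B(G)$ is an abelian group, and (theorem \ref{group})
$$Aut_\Tw(G)\simeq Out(G)\ltimes\B(G).$$
This covers all groups without non-trivial pro-2 and pro-3 subgroups, and all real and $p$-adic unipotent groups. For finite groups it gives the unitary form of the main theorem of \cite{da3}. The commutator formula on which it rests is Davydov's. It needs a new proof, because the map $\hat A\to A$ defined by $b$ is in general not invertible, as for an irrational bicharacter on $\Z^2$.

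Our results have two limits. We do not classify the twists whose twisted algebra is not a group algebra, and we do not determine the multiplication in $Aut_\Tw(G)$ for groups which are not $6$-regular.

Throughout, $G$ and $H$ are locally compact and second countable, Hilbert spaces are separable, and bicharacters are continuous with values in the circle $\T$. The category $\Rep(G)$ consists of continuous unitary representations and bounded intertwiners. Monoidal functors are linear $*$-functors preserving countable orthogonal sums (the last condition is automatic for equivalences). Their structure maps $J:\Phi(U)\otimes\Phi(V)\to\Phi(U\otimes V)$, isomorphisms between them, and symmetries are all unitary. We write $\Sigma$ for the flip of tensor factors and $[x,y]=xyx^{-1}y^{-1}$.

\section{Symmetric functors}
In this section we show that $\Rep(G)$ with its usual symmetry determines $G$. Let $L=L^2(G)$ be the left regular representation $\lambda$, and let $W^*(G)=\lambda(G)''$, with coproduct $\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. We will use the following standard facts.
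\begin{itemize}
\item[(a)] Every unitary $x\in W^*(G)$ with $\Delta(x)=x\otimes x$ has the form $\lambda_g$, and $\lambda$ is a homeomorphism onto its image \cite{ey,ta}.
\item[(b)] A Borel homomorphism $H\to G$ is continuous. A measurable map $H\to G$ which is multiplicative almost everywhere agrees almost everywhere with a continuous homomorphism \cite[Appendix B]{zi}.
\item[(c)] A continuous surjective homomorphism of Polish groups is open. A topological extension of one locally compact group by another is locally compact \cite[5.25]{hr}.
\item[(d)] A locally compact abelian group has the form $\R^n\times X_0$, where $X_0$ has a compact open subgroup \cite[24.30]{hr}.
\end{itemize}

Let $\underline V$ be the space of a representation $V$ with the trivial action. The formula $(w_V\xi)(g)=g^{-1}\xi(g)$ defines Fell's unitary intertwiner
$$w_V:V\otimes L\to\underline V\otimes L.$$
It is natural in $V$, and $w_{U\otimes V}=(w_U)_{13}(w_V)_{23}$.

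A central element $u\in G$ with $u^2=1$ splits every representation into an even and an odd part. Let $\Sigma^u$ be the symmetry equal to $-\Sigma$ on the product of the two odd parts and to $\Sigma$ elsewhere.

\begin{lem}\label{fibre}
Let $\Phi$ be a faithful monoidal functor from $\Rep(G)$ to Hilbert spaces which carries $\Sigma^u$ to $\Sigma$. Then $u=1$, and $\Phi$ is isomorphic to the forgetful functor.
\end{lem}
\begin{proof}
Since $\Phi$ preserves the unit and orthogonal sums, it is canonically the identity on trivial representations. Put $K=\Phi(L)\ne0$. Applying $\Phi$ to $w_V$ we get unitaries
$$T_V:\Phi(V)\otimes K\to V\otimes K,$$
natural in $V$. The symmetry $\Sigma^u$ is the flip when one of the factors is trivial. Hence the formula for $w_{U\otimes V}$ gives
\begin{equation}\label{mult}
T_{U\otimes V}(J\otimes1)=(T_U)_{13}(T_V)_{23}.
\end{equation}
Let each of $U,V$ be even or odd. Naturality with respect to $\Sigma^u$ gives
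$$(T_U)_{13}(T_V)_{23}=\pm(T_V)_{23}(T_U)_{13},$$
with the minus sign exactly when both are odd. Multiplying on both sides by $(T_V)_{23}^*$, we get the same relation between $T_U$ and $T_V^*$. So any matrix coefficients $x,y\in B(K)$ of $T_U$ and $T_V$ satisfy
$$xy=\pm yx,\qquad xy^*=\pm y^*x.$$
If $u\ne1$, take both $U$ and $V$ to be the odd part of $L$, which is non-zero. Then $xx^*+x^*x=0$ for all coefficients of the unitary $T_U$, which is impossible. Thus $u=1$, and the coefficients of all the $T_V$ generate a commutative unital $C^*$-algebra $C\subset B(K)$.

Let $C(Y)$ be the separable unital subalgebra generated by the entries $t_{ij}$ of $T_L$ in some orthonormal bases. Unitarity of $T_L$ is expressed by the countably many identities
$$\sum_k\bar t_{ki}t_{kj}=\delta_{ij}=\sum_kt_{ik}\bar t_{jk}.$$
The series converge absolutely at each point of $Y$, and the identities hold almost everywhere for the spectral measure of $K$. Choose a point where all of them hold, and extend it to a character of $C$.

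Applying this character to $T_V$ we get contractions $\eta_V:\Phi(V)\to V$. They are natural, and monoidal by (\ref{mult}). By construction $\eta_L$ is unitary, and $\eta$ is the identity on trivial representations. Naturality with respect to $w_V$ now shows that $\eta_V\otimes\eta_L$ is unitary. Hence so is $\eta_V$.
\end{proof}

\begin{prop}\label{sym}
A monoidal equivalence $\Rep(G)\to\Rep(H)$ preserving the flip is isomorphic to the restriction $f^*$ along an isomorphism of topological groups $f:H\to G$. The isomorphism $f$ is unique up to conjugation.
\end{prop}
\begin{proof}
A monoidal automorphism of the forgetful functor acts on $L$ by a group-like unitary of $W^*(G)$, that is, by some $g\in G$. It then acts by $g$ on each $V\otimes L$, and so on each $V$.

By lemma \ref{fibre} we can assume that our equivalence commutes with the forgetful functors. Then each $h\in H$ defines an element $f(h)\in G$, and the homomorphism $f$ is continuous by (a). By the first paragraph, two restriction functors are isomorphic only if the homomorphisms are conjugate. Applying all this to a quasi-inverse as well, we see that $f$ is invertible.
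\end{proof}

\section{Triangular structures}
Next we describe all symmetries of $\Rep(G)$. Let $A\subset G$ be a closed abelian normal subgroup. Through the spectral measures of $A$, a bounded Borel function $c$ on $\hat A$ acts on every representation of $G$. Likewise a function on $\hat A\times\hat A$ acts on every product $U\otimes V$. The action of $c$ on $U\otimes V$ is that of the function $c(\chi\psi)$. We write ${}^gc$ for the translate of $c$ which acts as $gcg^{-1}$.

A bicharacter $b$ on $\hat A$ has the form $b(\chi,\psi)=\psi(a(\chi))$ for a continuous homomorphism $a:\hat A\to A$. It is {\em skew-symmetric} if $b(\chi,\psi)b(\psi,\chi)=1$, and {\em alternating} if $b(\chi,\chi)=1$. A skew-symmetric $b$ is {\em non-degenerate} if $a$ has dense image or, equivalently, is injective. For a $G$-invariant skew-symmetric $b$ the operators $\Sigma b$ form a symmetry.

\begin{prop}\label{triang}
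Every symmetry of $\Rep(G)$ has the form $\Sigma b$ for a unique closed abelian normal subgroup $A$ and a unique non-degenerate skew-symmetric $G$-invariant bicharacter $b$ on $\hat A$.
\end{prop}
\begin{proof}
Write the symmetry as $\Sigma R_{U,V}$. The hexagon axioms read
\begin{equation}\label{hex}
R_{U\otimes U',V}=R_{13}R_{23},\qquad R_{U,V\otimes V'}=R_{13}R_{12}.
\end{equation}
By naturality $R=R_{L,L}$ lies in $W^*(G)\bar\otimes W^*(G)$, and $(id\otimes\Delta)(R)=R_{13}R_{12}$. Since $\Delta$ is cocommutative, $R_{12}$ commutes with $R_{13}$, and hence with $R_{13}^*$. So the von Neumann algebra $M$ generated by the first leg of $R$ is abelian. As $R_{21}=R^*$, it is also generated by the second leg.

Write $M=L^\infty(Y)$ and view $R$ as a function on $Y$ with values in $W^*(G)$. Almost all its values are group-like. By (a), $R(y)=\lambda_{a(y)}$ for a measurable map $a:Y\to G$. Let $A$ be the closed subgroup generated by the essential range of $a$. The second leg of $R$ consists of the integrals $\int\varphi(y)\lambda_{a(y)}dy$. These lie in $\lambda(A)''$ and approximate $\lambda_g$ for every $g$ in the essential range. Thus $M=\lambda(A)''$, and $A$ is abelian.

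An operator $\lambda_g\in M$ commutes with $L^\infty(A\backslash G)$, so $A=\{g\,|\,\lambda_g\in M\}$. Since $R$ commutes with each $\lambda_g\otimes\lambda_g$, the algebra $M$ is stable under conjugation, and $A$ is normal.

The restriction of $L$ to $A$ is a multiple of the regular representation of $A$. So we can take $Y=\hat A$ with its Haar measure. The first equation of (\ref{hex}) says that $a(\chi\psi)=a(\chi)a(\psi)$ almost everywhere. By (b) we can assume that $a:\hat A\to A$ is a continuous homomorphism, and its image is dense by the choice of $A$. Hence $R_{L,L}$ is given by a bicharacter $b$ with the stated properties.

Both $R$ and $b$ are natural and satisfy (\ref{hex}), and they agree on multiples of $L$. Comparing them on $(U\otimes L,L)$ shows that they agree on $(U,L)$. Comparing them on $(U,V\otimes L)$ then shows that they agree on $(U,V)$. Finally, the construction above recovers $A$ and $b$ from the symmetry $\Sigma b$, which proves uniqueness.
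\end{proof}

To pass from symmetries to twists we need cocycles. For a normalised Borel 2-cocycle $\omega$ with values in $\T$, put $Alt(\omega)(x,y)=\omega(x,y)\omega(y,x)^{-1}$. The uniqueness in the next lemma, and the existence when squaring is bijective, are due to Kleppner \cite{kl}. We need the general case, so we give a proof.

\begin{lem}\label{cocycle}
Every alternating bicharacter $b$ on a second countable locally compact abelian group $X$ has the form $Alt(\omega)$. The cocycle $\omega$ is unique up to the coboundary of a Borel function.
\end{lem}
\begin{proof}
By Mackey's theorem \cite{ma}, classes of Borel cocycles correspond to locally compact central extensions of $X$ by $\T$, and $Alt(\omega)$ is the commutator map of the extension. An abelian extension splits, because the identity character of $\T$ extends to it. This gives uniqueness.

By (d), $X$ has an open subgroup $\R^n\times C$ with $C$ compact. The homomorphism from $C$ to the dual of $\R^n$ defined by $b$ is trivial. The homomorphism from $C$ to the discrete group $\hat C$ has open kernel, and we replace $C$ by this kernel. On $\R^n\times C$ the bicharacter $b$ now comes from $\R^n$. So it has an alternating square root there, which is a cocycle with commutator $b$.

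Suppose that $E_1$ is an extension of an open subgroup $X_1$ with commutator $b$, and let $x\in X$. The formula $\alpha(e)=b(x,\bar e)e$, where $\bar e\in X_1$ is the image of $e$, defines an automorphism of $E_1$. If $x$ has infinite order modulo $X_1$, put $E_2=E_1\rtimes_\alpha\Z$. If it has order $m$, choose $e_0\in E_1$ over $x^m$. Then $\alpha^m$ is conjugation by $e_0$, and $\alpha(e_0)=e_0$ because $b$ is alternating. So $(e_0^{-1},m)$ is central in $E_1\rtimes_\alpha\Z$, and we let $E_2$ be the quotient by the subgroup it generates.

In both cases $E_2$ is an extension of $\langle X_1,x\rangle$ with commutator $b$, and it contains $E_1$ as an open subgroup. The union of countably many such steps is the required extension of $X$.
\end{proof}

\section{Twisted isomorphisms}
We now construct the groups $G_b$, following the finite case \cite{da1,eg}, and prove the classification.

Let $A\subset G$ be a closed abelian normal subgroup and let $b=Alt(\omega)$ be a $G$-invariant alternating bicharacter on $\hat A$, possibly degenerate. Let $\tilde G$ be the set of pairs $(c,g)$, where $g\in G$ and $c:\hat A\to\T$ is a Borel function such that
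\begin{equation}\label{pairs}
c(\chi\psi)\,\omega(\chi,\psi)=c(\chi)c(\psi)\,{}^g\omega(\chi,\psi)\quad\mbox{for all}\ \chi,\psi\in\hat A.
\end{equation}
It is a group under $(c,g)(c',g')=(c\cdot{}^gc',gg')$. By lemma \ref{cocycle}, equation (\ref{pairs}) has a solution for each $g$. By (b), two solutions differ by a character of $\hat A$, that is, by an element of $A$.

Again by (b), a function satisfying (\ref{pairs}) almost everywhere agrees almost everywhere with a unique true solution. So $\tilde G$ is a closed subgroup of the Polish group $U(L^\infty(\hat A))\rtimes G$. By (a) and (c), it is a locally compact extension of $G$ by $A$. Define
$$G_b=\tilde G/\{(x^{-1},x)\,|\,x\in A\}.$$
This is a second countable locally compact extension of $G/A$ by $A$, with the same action on $A$ as in $G$.

For $V\in\Rep(G)$, let $V_b$ be the same space with $(c,g)$ acting by the operator $cg$. This action factors through $G_b$. Equation (\ref{pairs}) says that
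\begin{equation}\label{tens}
\omega^{-1}:U_b\otimes V_b\to(U\otimes V)_b
\end{equation}
is an intertwiner.

\begin{prop}\label{constr}
With the maps (\ref{tens}), the functor $\Phi_b:V\mapsto V_b$ is a monoidal equivalence $\Rep(G)\to\Rep(G_b)$. It carries $\Sigma b$ to $\Sigma$.
\end{prop}
\begin{proof}
The representation $L_b$ is continuous by the choice of topology. Hence so is its multiple $(V\otimes L)_b\simeq V_b\otimes L_b$, and therefore so is $V_b$. Coherence of (\ref{tens}) is the cocycle identity. The statement about symmetries is the equation $\omega^{-1}\Sigma\omega=\Sigma b$.

Now apply the construction to $G_b$ and $\omega^{-1}$. The resulting group consists of the classes of the elements $(c^{-1},(c,g))$, and such an element acts on $(V_b)_{b^{-1}}$ as $g$. The map sending it to $g$ is a bijective homomorphism to $G$. It is continuous (take $V=L$), and so it is an isomorphism by (c). Thus $\Phi_{b^{-1}}\Phi_b$ is an isomorphism of categories. The same argument, started from $G_b$, shows that $\Phi_{b^{-1}}$ also has a left inverse. Hence both functors are invertible.
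\end{proof}

By proposition \ref{sym}, another choice of $\omega$ changes $G_b$ and $\Phi_b$ only by an isomorphism. We fix one choice for each $b$.

\begin{theo}\label{main}
Every monoidal equivalence $\Phi:\Rep(G)\to\Rep(H)$ is isomorphic to $f^*\Phi_b$ for a unique pair $(A,b)\in\B(G)$ and an isomorphism $f:H\to G_b$, unique up to conjugation. In particular, the groups monoidally equivalent to $G$ are exactly the groups $G_b$.
\end{theo}
\begin{proof}
Transport the flip of $\Rep(H)$ along $\Phi$. By proposition \ref{triang} we get a symmetry $\Sigma b$ with $b$ skew-symmetric. We have to show that $b$ is alternating.

The function $b(\chi,\chi)$ is a $G$-invariant character of $\hat A$ with values $\pm1$. So it equals $\chi(u)$ for some $u\in A$ which is central in $G$ and has $u^2=1$. Let $\epsilon(\chi,\psi)$ be $-1$ if $\chi(u)=\psi(u)=-1$, and $1$ otherwise. Then $b'=b\epsilon$ is an invariant alternating bicharacter, and $u$ is central in $G_{b'}$. The functor $\Phi_{b'}$ carries $\Sigma b$ to $\Sigma\epsilon=\Sigma^u$. Hence $\Phi\Phi_{b'}^{-1}$, followed by the forgetful functor of $H$, satisfies the assumptions of lemma \ref{fibre}. It follows that $u=1$.

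Now $\Phi\Phi_b^{-1}$ preserves the flip, and proposition \ref{sym} provides $f$. Uniqueness follows from propositions \ref{triang} and \ref{sym}.
\end{proof}

The theorem can be restated in the language of \cite{da2,da3}. A {\em twisted isomorphism} is a pair $(f,F)$ of a $*$-isomorphism $f:W^*(H)\to W^*(G)$ and a unitary $F\in W^*(G)\bar\otimes W^*(G)$ such that
$$(F\otimes1)(\Delta\otimes id)(F)=(1\otimes F)(id\otimes\Delta)(F),\qquad (f\otimes f)(\Delta(x))\,F=F\,\Delta(f(x)).$$
The {\em gauge transformation} by a unitary $v\in W^*(G)$ replaces this pair with $(vf(\cdot)v^*,(v\otimes v)F\Delta(v)^*)$.

\begin{prop}
Gauge classes of twisted isomorphisms $W^*(H)\to W^*(G)$ correspond bijectively to isomorphism classes of monoidal equivalences $\Rep(G)\to\Rep(H)$. Each class contains a pair in which $F$ is a Borel cocycle on the dual of a closed abelian normal subgroup.
\end{prop}
\begin{proof}
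Every product $V_b\otimes L_b$ is a multiple of $L_b$. Taking $V_b$ to be the regular representation of $G_b$, we see that this representation is quasi-equivalent to $L_b$. Since $L_b$ and $L$ have the same commutant, we get an isomorphism $W^*(G_b)\to W^*(G)$. Together with $F=\omega$ it is a twisted isomorphism.

Let $\Rep_0(G)$ be the full monoidal subcategory formed by direct sums of a trivial representation and a normal $W^*(G)$-module. It contains $L$, and $\Phi_b$ identifies it with $\Rep_0(G_b)$. All the proofs above apply to it without change. So equivalences $\Rep_0(G)\to\Rep_0(H)$ are classified by the same data as in theorem \ref{main}.

A twisted isomorphism gives an equivalence between the categories of normal modules, with $J=F^{-1}$. Isomorphisms between two such functors are exactly the gauge transformations. A group is compact if and only if its von Neumann algebra has a normal character, so $G$ and $H$ are both compact or both non-compact. In the first case all objects of $\Rep_0$ are normal modules. In the second there are no non-zero morphisms between trivial representations and normal modules, and the equivalence extends uniquely to $\Rep_0$ as the identity on trivial representations. In both cases the classification applies.
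\end{proof}

\section{Separation of twisted isomorphisms}
Following \cite{da3}, we ask when an equivalence is the composition of a group isomorphism and an invariant twist. By an {\em invariant twist} we mean a natural family of unitary intertwiners $F$ of $U\otimes V$ such that $F^{-1}$ is a monoidal structure on the identity functor. We denote the class of this auto-equivalence by $[F]$. Composition of such auto-equivalences corresponds to multiplication of twists. The class $[F]$ carries the symmetry $\Sigma F_{21}^{-1}F$ to $\Sigma$.

For $(A,\beta)\in\B(G)$ the bicharacter $\beta$ is itself an invariant cocycle. It defines an invariant twist $F_\beta$, which is {\em anti-symmetric}: $(F_\beta)_{21}=F_\beta^{-1}$. If the $n$-th power map is bijective on $A$, then by (c) it is an automorphism of $A$, and so of $\hat A$. In that case $\beta$ has a unique $n$-th root among bicharacters, namely $\beta(\chi^{1/n},\psi)$. This root is again alternating, invariant and non-degenerate.

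\begin{prop}\label{separ}
Let $G$ be $2$-regular. Then every monoidal equivalence $\Rep(G)\to\Rep(H)$ is isomorphic to $f^*[F_\beta]$ for a unique $(A,\beta)\in\B(G)$ and an isomorphism $f:H\to G$, unique up to conjugation. In particular $H\simeq G$.
\end{prop}
\begin{proof}
In theorem \ref{main} choose $\omega=\beta=b^{1/2}$. Then $c=1$ solves (\ref{pairs}) for every $g$. So $G_b=G$ and $\Phi_b$ represents $[F_\beta]$.
\end{proof}

The following criterion shows that regularity generalises the coprimality assumption of \cite{da3}.

\begin{lem}\label{reg}
Let $p$ be a prime. If $G$ has no non-trivial closed pro-$p$ subgroup, then $G$ is $p$-regular.
\end{lem}
\begin{proof}
First let $C$ be a compact abelian group without non-trivial closed pro-$p$ subgroups. Then $\hat C$ has no non-zero homomorphism to $\Q_p/\Z_p$, so it is a torsion group without $p$-torsion. Hence the $p$-th power map is bijective on $\hat C$ and on $C$.

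Let $(A,b)\in\B(G)$. Since $\hat A$ maps injectively and continuously to $A$, neither group has a non-trivial closed pro-$p$ subgroup. Choose an open subgroup $\R^n\times C\subset A$ with $C$ compact. The first paragraph applies to $C$ and to the compact annihilator of $\R^n\times C$ in $\hat A$. So the $p$-th power map is bijective on $\R^n\times C$ and on $A/(\R^n\times C)$, and therefore on $A$.
\end{proof}

\begin{exam}Affine symplectic groups over a local field of characteristic two.
\end{exam}
Let $V_0$ be a symplectic space of dimension $2n\ge6$ over $\F_2$, and let $K=\F_2((t))$. Put $A=V_0\otimes K$ and $G=A\rtimes Sp_{2n}(K)$. Let $b(x,y)=(-1)^{r}$, where $r$ is the constant term of the symplectic product of $x$ and $y$. This pairing identifies $A$ with $\hat A$, and $(A,b)\in\B(G)$. The group $G_b$ consists of the pairs $(c,s)$ satisfying (\ref{pairs}) with $s\in Sp_{2n}(K)$. It is a pseudo-symplectic group of the kind introduced by Weil \cite{we}.

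We claim that $G_b$ is not isomorphic to $G$. As $Sp_{2n}(K)$ is simple, $A$ is the largest abelian normal subgroup of both groups. So an isomorphism would give a splitting $s\mapsto(c_s,s)$ of $G_b$. Restrict $s$ to $Sp_{2n}(\F_2)$ and $c_s$ to $V_0$. We obtain a splitting of the extension $2^{2n}.Sp_{2n}(\F_2)$ formed by the automorphisms of the central product $4\circ2^{1+2n}$ which fix its centre. By a theorem of Griess \cite{gr} this extension does not split. Thus $G$ is not determined by its tensor category.

\section{Group structure on anti-symmetric twists}
Let $Aut_\Tw(G)$ be the group of isomorphism classes of monoidal auto-equivalences of $\Rep(G)$. By proposition \ref{sym}, the classes preserving the flip form a subgroup isomorphic to $Out(G)$. We begin by computing the commutator of two anti-symmetric twists, for an arbitrary $G$.

Let $(A_1,\beta_1),(A_2,\beta_2)\in\B(G)$. Write $F_i=F_{\beta_i}$ and $\beta_i(\xi,\eta)=\eta(a_i\xi)$, where the homomorphisms $a_i:\hat A_i\to A_i$ are $G$-equivariant. Let $B$ be the closure of $[A_1,A_2]$. It lies in $A_1\cap A_2$, so it commutes with both subgroups, and the commutator map $A_1\times A_2\to B$ is bi-multiplicative. Let $B_i^\perp\subset\hat A_i$ be the annihilator of $B$.

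The characters in $B_1^\perp$ are fixed by $A_2$. By equivariance, $a_1(B_1^\perp)$ commutes with $A_2$. Conjugation by $x\in A_2$ multiplies $\xi\in\hat A_1$ by the character $s_\xi=\xi([x,\cdot\,])\in B_1^\perp$, and we have
\begin{equation}\label{orth}
\beta_1(\eta',s_\xi)=\xi([x,a_1\eta'])=1\quad\mbox{for all}\ \eta'\in B_1^\perp.
\end{equation}
In particular $\beta_1(s_\xi,s_\eta)=1$. So the invariance of $\beta_1$ under $x$ reads $\beta_1(\xi,s_\eta)=\beta_1(\eta,s_\xi)$, or
\begin{equation}\label{inv}
\eta([x,a_1\xi])=\xi([x,a_1\eta]).
\end{equation}
The same statements hold with the indices 1 and 2 exchanged.

For $\chi_1,\chi_2,\chi_3\in\hat B$ choose extensions $\xi_i\in\hat A_i$ of $\chi_i$, $i=1,2$, and put
$$c(\chi_1,\chi_2,\chi_3)=\chi_3([a_1\xi_1,a_2\xi_2]).$$
By the previous paragraph this does not depend on the extensions. The function $c$ is $G$-invariant and multiplicative in each variable. It is continuous because the restriction maps $\hat A_i\to\hat B$ are open. Equation (\ref{inv}) shows that it is symmetric in $\chi_1,\chi_3$, and its counterpart for $\beta_2$ shows that it is symmetric in $\chi_2,\chi_3$. For finite groups this form and the next formula appear in \cite{da3}.

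\begin{prop}\label{comm}
The commutator $[F_1,F_2]$ is given by the function
$$c(\chi,\chi,\psi)\,c(\chi,\psi,\psi)$$
on $\hat B\times\hat B$. Its class lies in $Out(G)$ and has order dividing $3$. The class is trivial if cubing is bijective on $A_1$.
\end{prop}
\begin{proof}
The formula involves only the closure of $A_1A_2$, in which $B$ is central. Disintegrating over $\hat B$, we can assume that $B$ acts on $U$ and $V$ by characters $\chi$ and $\psi$. Extend them to $\xi_i,\eta_i\in\hat A_i$, and put $x_i=a_i\xi_i$, $y_i=a_i\eta_i$.

The spectral measures of $A_1$ on $U$ and $V$ are concentrated on the cosets $\xi_1B_1^\perp$ and $\eta_1B_1^\perp$. For $\xi=\xi_1\xi'$ and $\eta=\eta_1\eta'$ in these cosets,
$$\beta_1(\xi,\eta)=\xi(y_1)^{-1}\,\eta(x_1)\cdot\beta_1(\xi_1,\eta_1)^{-1}\beta_1(\xi',\eta').$$
Thus $F_1=(y_1^{-1}\otimes x_1)z_1$, where $z_1$ is the operator given by the last two factors. By (\ref{orth}) these factors do not change when $A_2$ acts on $\xi$ and on $\eta$ separately. So $z_1$ commutes with $A_2\times A_2$, as well as with $A_1\times A_1$.

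In the same way $F_2=(y_2^{-1}\otimes x_2)z_2$. The operator $z_2$ commutes with both groups and lies in the von Neumann algebra generated by $A_2\times A_2$, so it commutes with $z_1$. Therefore
$$[F_1,F_2]=\chi([y_1,y_2])\,\psi([x_1,x_2])=c(\psi,\psi,\chi)\,c(\chi,\chi,\psi).$$

This function is symmetric in $\chi$ and $\psi$, so its class preserves the flip. The function $v(\chi)=c(\chi,\chi,\chi)$ is $G$-invariant, and hence defines an automorphism of the identity functor. Since $c$ is symmetric,
$$v(\chi\psi)v(\chi)^{-1}v(\psi)^{-1}=\big(c(\chi,\chi,\psi)\,c(\chi,\psi,\psi)\big)^3.$$
So the cube of the class is trivial. If cubing is bijective on $A_1$, the pair $\beta_1^{1/3},\beta_2$ produces an invariant symmetric form $c'$ with $c'^3=c$. The function $c'(\chi,\chi,\chi)$ then trivialises $[F_1,F_2]$ itself.
\end{proof}

\begin{theo}\label{group}
Let $G$ be $6$-regular, for example a group without non-trivial closed pro-$2$ and pro-$3$ subgroups. Then $(A,\beta)\mapsto[F_\beta]$ identifies $\B(G)$ with an abelian normal subgroup of $Aut_\Tw(G)$, and
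$$Aut_\Tw(G)\simeq Out(G)\ltimes\B(G).$$
The product of $(A_1,\beta_1)$ and $(A_2,\beta_2)$ is the pair $(A,\beta)$ determined by
$$F_\beta=\big(F_1^{1/4}F_2^{1/2}F_1^{1/4}\big)^2,$$
where $F_i^{1/n}$ is the twist of the bicharacter $\beta_i^{1/n}$.
\end{theo}
\begin{proof}
The sufficient condition for regularity comes from lemma \ref{reg}. By proposition \ref{comm} the classes $[F_\beta]$ commute with each other.

The invariant twist $E=F_1^{1/4}F_2^{1/2}F_1^{1/4}$ satisfies $E_{21}=E^{-1}$. So $[E]$ carries the symmetry $\Sigma E^2$ to the flip. By theorem \ref{main}, $E^2=F_\beta$ for a unique $(A,\beta)\in\B(G)$. Commutativity now gives
$$[F_\beta]=[E]^2=[F_1][F_2].$$
Also $[F_\beta]^{-1}=[F_{\beta^{-1}}]$. Hence the classes of anti-symmetric twists form an abelian subgroup. It is normalised by $Out(G)$, which acts on the pairs $(A,\beta)$ by transport of structure. By proposition \ref{separ}, each element of $Aut_\Tw(G)$ is the product of a unique element of $Out(G)$ and the class of a unique pair $(A,\beta)$.
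\end{proof}

\begin{exam}Unipotent groups over $\R$ and $\Q_p$.
\end{exam}
Let $\g$ be a finite-dimensional nilpotent Lie algebra over $K=\R$ or $\Q_p$, and let $G=\exp\g$. Any prime $p$ is allowed, including 2 and 3. A closed abelian subgroup $A\subset G$ is isomorphic to $\R^r\times\Z^s$ or to $\Q_p^r\times\Z_p^s$. In both cases $\hat A$ is divisible, so a homomorphism $\hat A\to A$ can have dense image only if $s=0$. Thus $G$ is $n$-regular for all $n$, and the subgroups occurring in $\B(G)$ are exponentials of abelian ideals.

After fixing a non-trivial character of $K$, a pair $(A,\beta)$ becomes an invariant element of $\Lambda^2\g$ with support $\log A$. Every invariant element arises in this way. Indeed, its support is an ideal with an invariant symplectic form $(\ ,\ )$. On this ideal the expression $([x,y],z)$ is skew-symmetric in $x,y$ and symmetric in $y,z$, so it vanishes and the ideal is abelian. Hence $G$ is determined by $\Rep(G)$, and the normal subgroup $\B(G)$ of theorem \ref{group} is parametrised by $(\Lambda^2\g)^{\g}$. This is the parameter space found for formal twists of universal enveloping algebras in \cite{da2}.

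\end{document}
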